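\documentclass[reprint,twocolumn,nofootinbib,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\begin{document}

\title{Primordial black holes from a flop transition in type-IIB K\"ahler moduli inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, in type-IIB K\"ahler moduli inflation, a localized bump of the kind that is usually inserted by hand to form primordial black holes (PBHs). With all moduli but one frozen and a constant uplift, we express the slope of the inflaton potential through the quantum Yukawa coupling, to all orders in $\alpha'$ in the tree-level K\"ahler potential. When the inflaton carries the Calabi--Yau threefold through a flop, worldsheet instantons produce a universal feature. Its shape is fixed in closed form by a geometric number $\kappa$ and a $B$-field phase $\theta$, and for $0<\theta<\pi/2$ it contains a barrier exactly when $\sin\theta<\kappa/(2+\kappa)$. We show that there is a unique critical crossing speed and bound it by explicit inequalities. The curvature power spectrum grows as the inverse square of the distance from this speed, so every Press--Schechter abundance up to $f_{\rm PBH}=1$ is attained. For an explicit threefold with $\kappa=2/5$, the geometry also supplies the plateau and the end of inflation. With about 55 e-folds, leading-order slow roll gives $n_s\simeq0.968$ and $r\simeq10^{-3}$ for PBH masses from $10^{17}$~g to $10^{-6}M_\odot$, with no parameter adjusted to either number. The sector that freezes the other moduli and provides the uplift is assumed, not constructed.
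\end{abstract}

\maketitle

\section{Introduction}

In string theory the inflaton potential should follow from the geometry of the extra dimensions. In type-IIB compactifications, fluxes and non-perturbative effects can make most moduli heavy \cite{KKLT}, and a remaining K\"ahler modulus can drive inflation. Sarkar, Choudhuri and Ghosh \cite{SCG} consider a volume $\mathcal V=\sqrt{\tau_1\tau_2\tau_3}$, with $\tau_1$ and $\tau_2$ held at supersymmetric values and a constant added to the potential. The modulus $\tau_3\propto e^{\sqrt2\phi}$ then rolls on a plateau whose leading form, in reduced Planck units, is
\begin{equation}
V\simeq\Lambda-{\rm const}\times e^{-\sqrt2\phi}.
\label{plateau}
\end{equation}
They multiply their potential by
\begin{equation}
1+A\exp\!\left[-\frac{(\phi-\phi_0)^2}{2\Delta^2}\right],
\label{gauss}
\end{equation}
with $A=4.5815\times10^{-4}$ and $\Delta=0.01$. Numerically, this gives primordial black holes (PBHs) of $1.9\times10^{-6}M_\odot$ that make up $0.12\%$ of the dark matter (DM). The bump is motivated by a small shift of $\tau_3$. Since $\phi$ is a function of $\tau_3$, however, a shift by itself only moves the field along the same potential, and the authors state that the form and parameters of Eq.~(\ref{gauss}) are not derived. Is there a calculable string effect that produces such a narrow bump?

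PBHs form when large curvature perturbations re-enter the horizon \cite{CH}. This requires the power spectrum $P_{\mathcal R}$ to rise from $10^{-9}$ to about $10^{-2}$, which a short ultra-slow-roll (USR) phase can achieve. Bumps and dips that cause such a phase have been added to the potential \cite{MS,ZY} or to the K\"ahler potential \cite{NSS}, with shapes chosen for the purpose. In string models, USR has been obtained from modulated axion potentials and from steps in the warp factor \cite{OPTZ}.

The most developed string construction is fibre inflation \cite{CDP,CPP,CLMP}. It can give all of the DM, and it fits the cosmic microwave background (CMB) for PBH masses up to about $10^{-11}M_\odot$, with $n_s\simeq0.965$ and $r\simeq0.02$. Its potential has six adjustable coefficients, which involve string-loop constants that are treated as free. One of them is tuned to obtain the observed $n_s$ \cite{CPP}.

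In this work we obtain the feature from worldsheet instantons whose coefficients are known integers. If the rolling modulus shrinks a set of curves to zero area, the threefold undergoes a flop. For a nonzero $B$-field the worldsheet theory passes smoothly through this transition \cite{Witten,AGM}, but the Yukawa coupling varies sharply there. We show that this variation appears directly in the slope of the potential. Cosmological evolution through flops has been studied in M-theory, where light wrapped membranes tend to trap the moduli \cite{BL,JMS}. To our knowledge, the bump derived here and its use for PBH formation are new. Compared with Refs.~\cite{SCG,CPP}, the feature contains no free function and no unknown loop coefficient, and in our example $n_s$ and $r$ are outputs.

Section~\ref{sec:origin} derives the bump and gives an explicit threefold. Section~\ref{sec:usr} treats the USR dynamics and the power spectrum. Section~\ref{sec:pbh} gives the PBH mass and abundance, the CMB observables and the limits of the calculation. We conclude in Sec.~\ref{sec:concl}.

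\section{\label{sec:origin}Origin of the bump at a flop wall}

\textbf{The effective theory:} Consider an O3/O7 orientifold of a Calabi--Yau threefold $X$. Let $t^a$ be the string-frame K\"ahler parameters that are even under the involution, $b$ the $B$-field, and $\mathcal F(b+it)$ the prepotential. We use the following result \cite{GL}, given in Eqs.~(2.7)--(2.9) of Ref.~\cite{Grimm}. At string tree level, the non-axionic parts of the K\"ahler coordinates are ${\rm Re}\,\mathcal F_a/g_s$, and $e^{-K/2}\propto g_s^{-2}(t^a{\rm Re}\,\mathcal F_a-{\rm Im}\,\mathcal F)$. At fixed $g_s$ and $b$, put $f(t)={\rm Im}\,\mathcal F$. Up to constants,
\begin{equation}
\tau_a=f_a,\qquad K=-2\ln Y,\qquad 2Y=t^af_a-f,
\label{K}
\end{equation}
where subscripts on $f$ denote derivatives. In terms of the intersection numbers $d_{abc}$ and the genus-zero Gopakumar--Vafa invariants $n_q$ \cite{GV,DKMMR},
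\begin{equation}
\begin{split}
f={}&\tfrac16d_{abc}t^at^bt^c+(\text{linear and constant terms})\\
&-\sum_q\frac{n_q}{(2\pi)^3}\,{\rm Re\,Li}_3\big(e^{-2\pi q\cdot t+2\pi i q\cdot b}\big).
\end{split}
\label{f}
\end{equation}
At large $t$, $Y$ is the string-frame volume.

As in Ref.~\cite{SCG}, we assume that all moduli but one are frozen supersymmetrically and that the uplift is a constant $\Lambda$. The frozen fields include the dilaton and the odd moduli that contain $b$. We take them heavy enough to be replaced by constants in $K$ and $W$ \cite{GS,BGS}, leaving a constant $W$. We neglect string loops, and we assume that the terms which create the final minimum matter only after inflation.

Call the light modulus $\tau\equiv\tau_0$ and put $h\equiv t^0>0$. Its axionic partner is massless and stays at rest. Let $f^{ab}$ be the inverse of $f_{ab}$. With the other $\tau_a$ fixed, Eq.~(\ref{K}) gives
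\begin{equation}
\frac{dt^a}{d\tau}=f^{a0},\qquad \frac{dY}{d\tau}=\frac h2 .
\end{equation}
Hence $K_\tau=-h/Y$ and $K_{\tau\tau}=h^2/(2Y^2)-f^{00}/Y$. The uplifted F-term potential is
\begin{equation}
V=\Lambda-(3-p)m^2,\qquad
\frac1p\equiv\frac{K_{\tau\tau}}{K_\tau^2}=\frac12-\frac{Yf^{00}}{h^2},
\label{V}
\end{equation}
where $m^2=e^K|W|^2\propto Y^{-2}$. The canonical field obeys $d\phi^2=K_{\tau\tau}d\tau^2/2$, so
\begin{equation}
\tau_\phi=\sqrt{2p}\,Y/h,\qquad(\ln Y)_\phi=\sqrt{p/2}.
\label{canon}
\end{equation}
For $Y=\sqrt{\tau_1\tau_2\tau_3}$ one finds $p=1$, and Eq.~(\ref{V}) reproduces the plateau~(\ref{plateau}).

\textbf{The slope:} Define $\zeta=1/p-1/2=-Yf^{00}/h^2$ and
\begin{equation}
\mathcal C=f_{abc}\,t^a_\phi t^b_\phi t^c_\phi .
\end{equation}
This is the real part of the quantum Yukawa coupling along the trajectory. We have $(\ln h)_\phi=-\sqrt{2p}\,\zeta$, and differentiating the inverse matrix gives $(f^{00})_\phi=-\mathcal C/\tau_\phi^2$. Therefore
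\begin{align}
\zeta_\phi&=\sqrt{2p}\left(\frac\zeta2+2\zeta^2\right)+\frac{\mathcal C}{2pY},\\
p_\phi=-p^2\zeta_\phi&=-\frac{\sqrt{2p}}4(2-p)(4-p)-\frac{p\,\mathcal C}{2Y}.
\end{align}
Using $(m^2)_\phi=-\sqrt{2p}\,m^2$, we obtain the exact relation
\begin{equation}
V_\phi=m^2\left[\frac{\sqrt{2p}}4\,(4+2p-p^2)-\frac{p\,\mathcal C}{2Y}\right].
\label{slope}
\end{equation}
As a check, the toroidal volume has $\mathcal C=-3Y/\sqrt2$, which gives $V_\phi=2\sqrt2\,m^2$, as it should. Third derivatives of $f$ enter Eq.~(\ref{slope}) only through $\mathcal C$.

\textbf{The wall:} Suppose that, as $\phi$ decreases, the trajectory crosses transversally a wall of the K\"ahler cone on which $n$ disjoint $(-1,-1)$ curves shrink. Let their common area be $q\cdot t$, and let the involution exchange them in pairs with $B$-field phases $\pm\theta$, where $0<\theta\le\pi$. With $x=2\pi q\cdot t$, Eq.~(\ref{f}) gives
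\begin{equation}
f_{abc}=d_{abc}+n\,q_aq_bq_c\,{\rm Re}\frac1{e^{x-i\theta}-1}.
\label{yuk}
\end{equation}
This is smooth for all real $x$. As $x\to-\infty$ it tends to $d_{abc}-nq_aq_bq_c$, the intersection form of the flopped threefold \cite{Witten,AGM}.

Now scale the frozen $\tau_a$ as $L^2$ with $L\gg1$, keeping $x$ and $\theta$ fixed. We assume that the classical matrix $f_{ab}$ is invertible on the wall and that the classical slope $V_+$ there is positive. All other instantons are exponentially small. The quantities $Y$, $f_a$ and $f_{ab}$ are of order $L^3$, $L^2$ and $L$, while their instanton parts are of order one. Thus $p$, $m^2$, $Y$ and $t^a_\phi$ equal their classical values on the wall, up to relative corrections of order $1/L$. Only $f_{abc}$ changes at leading order. It follows that $x=(\phi-\phi_w)/\ell$ and
\begin{equation}
V_\phi=V_+\,u(x),\qquad u=1-\kappa\,{\rm Re}\frac1{e^{x-i\theta}-1},
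\label{u}
\end{equation}
where, with everything evaluated on the wall,
\begin{equation}
\ell=\frac1{2\pi\,q\cdot t_\phi},\qquad
\kappa=\frac{n\,p\,m^2(q\cdot t_\phi)^3}{2YV_+}>0 .
\label{kappa}
\end{equation}
Integrating, we arrive at the expression that replaces Eq.~(\ref{gauss}):
\begin{equation}
V=V_w+V_+\ell\Big[x-\frac\kappa2\ln\big(1-2e^{-x}\cos\theta+e^{-2x}\big)\Big].
\label{bump}
\end{equation}

The number $\kappa$ is independent of $W$, $\Lambda$, $g_s$ and $L$. The feature is narrow because $\ell\sim1/(2\pi L)$. Its height scales as slope times width, which is the scale needed to stall the inflaton. After the wall the slope is steeper by a factor $1+\kappa$.

To locate the barrier, put $\omega=\tan(\theta/2)$ and $s=\omega^{-1}\tanh(x/2)$. The identities
\begin{equation*}
2\,{\rm Re}\frac1{e^{x-i\theta}-1}+1=\frac{\sinh x}{\cosh x-\cos\theta}=\frac{2s}{(1+s^2)\sin\theta}
\end{equation*}
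give $u=(1+\kappa/2)\,\hat u$, with
\begin{equation}
\hat u=1-\frac{2\mu s}{1+s^2},\qquad \mu=\frac{\kappa}{(2+\kappa)\sin\theta}.
\label{uhat}
\end{equation}
For $\theta\ge\pi/2$ one has $u\ge1$. For $\theta<\pi/2$ the range $|s|<1/\omega$ contains $s=1$, where $\hat u$ is smallest. A barrier therefore exists if and only if
\begin{equation}
\theta<\frac\pi2\quad\text{and}\quad\sin\theta<\frac\kappa{2+\kappa}.
\label{barrier}
\end{equation}
Its top $x_t$ and the local minimum $x_m>x_t$ lie at $s=\mu\mp\sqrt{\mu^2-1}$.

\textbf{An explicit threefold:} Arrange the coordinates of $\mathbb P^7$ into two $2\times2$ matrices $M_1,M_2$, and let $w_1,w_2\in\mathbb P^1$. Define $X\subset\mathbb P^1\times\mathbb P^1\times\mathbb P^7$ by
\begin{equation}
M_1w_1=0,\qquad M_2w_2=0,\qquad G_1=G_2=0,
\end{equation}
where $G_1,G_2$ are generic quadrics symmetric under $M_1\leftrightarrow M_2$. This is a determinantal split of the intersection of four quadrics \cite{CDLS}. The exchange $(w_1,M_1)\leftrightarrow(w_2,M_2)$ has 16 isolated fixed points, at $M_1=\pm M_2$, and so defines an O3 orientifold. The locus $M_1=0$ consists of $2^3=8$ rational curves, and $M_2=0$ consists of their images. Hence $n=16$.

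Let $D_1,D_2,D_3$ be the hyperplane classes of the three factors. From $[X]=4D_3^2(D_1+D_3)^2(D_2+D_3)^2$ we find $D_3^3=16$, $D_1D_3^2=D_2D_3^2=8$ and $D_1D_2D_3=4$. The phase $\theta$ is the frozen $B$-field along $D_1-D_2$. For the K\"ahler form $t(D_1+D_2)+hD_3$, the cubic part of $f$ is
\begin{equation}
Y=\tfrac83h^3+8th^2+4t^2h-\tfrac83\min(t,0)^3.
\label{Yex}
\end{equation}
We freeze $\tau_1=\tau_2=f_t/2=4h_w^2$ and let $\tau_3=f_h$ roll. For $t\gg h$ we have $Y\simeq\frac12\sqrt{\tau_1\tau_2\tau_3}$, so the potential approaches Eq.~(\ref{plateau}).

Before the wall, put $y=1+t/h$ and $z=y^{-2}$. The constraint is $h^2y=h_w^2$, and $f^{hh}=-1/[8h(1+y^2)]$. With $Y_w=8h_w^3/3$,
\begin{equation}
\frac Y{Y_w}=\frac{\sqrt y\,(3-z)}2,\qquad p=\frac{3(1+z)}{3+z}.
\label{phase1}
\end{equation}
After the wall, put $\xi=-t/h$, $g=1-\xi-\xi^2$ and $j=2-6\xi+5\xi^2$. The flopped threefold is obtained by transposing the $M_i$ \cite{BCLR}, and its K\"ahler cone covers $0<\xi<1/2$. The constraint is $h^2g=h_w^2$, and $f^{hh}=-(1+2\xi)/(8hj)$. Thus
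\begin{equation}
\frac Y{Y_w}=\frac{(1-2\xi)(2-2\xi-\xi^2)}{2g^{3/2}},\qquad p=\frac{3j}{j+2g^2}.
\label{phase2}
\end{equation}
As $\xi\to1/2$ the volume tends to zero and $p\to2$, so $V$ falls steeply and inflation ends.

On the wall, $p=3/2$, $t_\phi=h_w/\sqrt3$ and $h_\phi=-h_w/(2\sqrt3)$. The classical value of $\mathcal C$ is $-2h_w^3/(3\sqrt3)$. Equations~(\ref{slope}) and (\ref{kappa}) then give
\begin{equation}
V_+=\frac{5\sqrt3}4m_w^2,\qquad \ell=\frac{\sqrt3}{2\pi h_w},\qquad\kappa=\frac25 .
\label{exwall}
\end{equation}
The barrier exists for $\sin\theta<1/6$. As an independent check, define $S=-d\ln(\Lambda-V)/d\ln Y$. Equations~(\ref{phase1}) and (\ref{phase2}) give $S=5/3$ and $S=7/3$ on the two sides of the wall, and their ratio is $1+\kappa$.

\section{\label{sec:usr}Ultra-slow-roll dynamics at the wall and curvature perturbations}

This section applies to any wall that satisfies Eq.~(\ref{barrier}). With primes denoting derivatives with respect to $N=\ln a$, the inflaton obeys
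\begin{equation}
\phi''+\big(3-\tfrac12\phi'^2\big)\big(\phi'+V_\phi/V\big)=0 .
\end{equation}
Let $v_w=V_+/V_w$. We work to leading order in the small quantities $v_w$ and $\ell$, at fixed $\rho=v_w/\ell$. Then $H$ is constant across the feature, and
\begin{equation}
x''+3x'+3\rho\,u(x)=0 .
\label{eom}
\end{equation}
The incoming slow-roll solution has $x'\to-\rho$ as $N\to-\infty$, so $\rho$ is the speed of approach to the wall.

\textbf{The critical speed:} While the field moves forward, its speed $\Pi=-x'$ satisfies
\begin{equation}
\Pi\,(3-\Pi_x)=3\rho\,u .
\label{phase}
\end{equation}
We have $u\le1$ on the half-line $e^x\cos\theta\ge1$, which contains $x_t$. Since $\Pi'=3(\rho u-\Pi)$, it follows that $\Pi\le\rho$ for $x\ge x_t$.

Between $x_t$ and $x_m$ we have $u<0$ and so $\Pi_x>3$. The field therefore cannot cross if $\rho<3(x_m-x_t)$. On the other hand, $(\Pi^2)_x\le6\rho(1-u)$, which integrates to
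\begin{equation}
\Pi^2\ge\rho^2-6\rho\int_{x_t}^\infty(1-u)\,dx .
\end{equation}
The integral is finite, so the field crosses for large $\rho$.

Next let $E=\Pi^2/(2\rho)$ and $\eta=\partial E/\partial\rho$ at fixed $x$. Differentiating $E_x=3\sqrt{2E/\rho}-3u$ gives, along the trajectory,
\begin{equation}
\eta'+3\eta=\frac{3\Pi^2}{2\rho^2},\qquad\eta(-\infty)=\frac12 .
\end{equation}
Thus $\eta>0$, and if the field crosses for one value of $\rho$, it crosses for all larger values. Crossing is an open condition, so it occurs exactly for $\rho>\rho_c$, with $0<\rho_c<\infty$. Capture by the minimum is also an open condition. At $\rho=\rho_c$ the field must therefore approach the top, and
\begin{equation}
x-x_t\simeq C_-e^{-(3+\lambda)N},\quad \lambda(\lambda+3)=-3\rho_c\,u_x(x_t),
\label{lambda}
\end{equation}
with $C_->0$ and $\lambda>0$. The second slow-roll parameter $-\phi''/\phi'$ tends to $3+\lambda$. This is the USR phase.

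\textbf{Bounds on the critical speed:} We take $\mu=41/40$ and any $\kappa\le1/2$. Then $\omega^2<0.01$ and
\begin{equation}
\hat u=\frac{(s-4/5)(s-5/4)}{1+s^2}.
\end{equation}
Put $\varrho=(2+\kappa)\rho/(4\omega)$. Equation~(\ref{phase}) states that $Q_*=\Pi/(2\omega)$ is a zero of
\begin{equation}
\mathcal G[Q]=Q\big[3-(1-\omega^2s^2)Q_s\big]-3\varrho\,\hat u .
\end{equation}
We use a standard phase-plane comparison. Let $Q$ vanish at $s=4/5$ and be positive beyond it, and suppose that $\mathcal G[Q]>0$ on $(4/5,1/\omega]$. Then $Q>Q_*$ at the starting point $s=1/\omega$. At a first contact as $s$ decreases we would need $Q_s\ge Q_{*s}$, whereas $\mathcal G[Q]>0$ forces $Q_s<Q_{*s}$. Hence $Q_*<Q$, the field does not cross, and $\varrho\le\varrho_c$. In the same way, $\mathcal G[Q]<0$ forces the field to reach or approach the top. Equation~(\ref{mel}) below shows that any slightly faster field then crosses, so $\varrho\ge\varrho_c$.

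For $Q=c(s-4/5)/(1+s)$, the sign of $\mathcal G[Q]$ is that of
\begin{equation}
\begin{split}
F={}&c(1+s^2)\big[(1+s)^2-\tfrac35c(1-\omega^2s^2)\big]\\
&-\varrho(1+s)^3(s-\tfrac54).
\end{split}
\end{equation}
Take $(c,\varrho)=(8,7.9)$, drop the positive $\omega^2$ term, and put $\bar s=s-4/5\ge0$. With exact decimal coefficients,
\begin{equation*}
\begin{split}
F\ge{}&0.1\bar s^4+0.26556\\
&+\bar s\,(2.495\bar s^2-10.871\bar s+15.7458)>0 .
\end{split}
\end{equation*}
Take instead $(c,\varrho)=(9,10)$ and use $5.4\,\omega^2<0.06$. Then
\begin{equation*}
\begin{split}
-F\ge{}&s^2(0.46s^2-0.5s+0.56)\\
&+(22s^2-45.5s+27.1)>0 .
\end{split}
\end{equation*}
All three quadratics in parentheses have negative discriminant. Equation~(\ref{lambda}) reads $\lambda(\lambda+3)=\frac{135}{164}(1-\frac{16}{25}\omega^2)\varrho_c$, and we conclude that
\begin{equation}
7.9\le\varrho_c\le10,\qquad1.45<\lambda<1.74 .
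\label{bounds}
\end{equation}
For our threefold this choice of $\mu$ means $\sin\theta=20/123$, or $\theta\simeq0.163$, and $1.07<\rho_c<1.37$.

\textbf{The power spectrum:} Let $\rho=\rho_c(1+\varepsilon)$ with $0<\varepsilon\ll1$. In our limit the Mukhanov--Sasaki equation for $\psi_k=\delta\phi_k/\ell$ is
\begin{equation}
\psi_k''+3\psi_k'+\Big[\frac{k^2}{a^2H^2}+3\rho\,u_x\Big]\psi_k=0 ,
\label{ms}
\end{equation}
with Bunch--Davies initial conditions. The spectrum is the late-time value of $k^3|\psi_k/x'|^2/(2\pi^2)$. On the critical trajectory, define the Wronskian
\begin{equation}
\mathcal W[\psi]=e^{3N}(x'\psi'-x''\psi).
\end{equation}
It obeys $\mathcal W'=e^{3N}x'(\psi''+3\psi'+3\rho_cu_x\psi)$. If $\psi\simeq C_+e^{\lambda N}$ at late times, then $\mathcal W\to-(3+\lambda)(3+2\lambda)C_-C_+$. The limit of $\mathcal W$ therefore measures the growing mode.

The change in the background is $\delta x=\varepsilon\rho_c\,\partial_\rho x$. It solves the $k=0$ form of Eq.~(\ref{ms}) with source $-3\varepsilon\rho_cu=\varepsilon(x''+3x')$. Integration by parts gives
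\begin{equation}
\mathcal W[\delta x]\to\tfrac32\varepsilon J,\qquad J=\int_{-\infty}^\infty e^{3N}x'^2\,dN ,
\label{mel}
\end{equation}
where $J$ is finite and positive. Thus $\delta x$ has $C_+<0$, and the field passes the top.

For the fluctuation, $\mathcal W'=-(k/H)^2e^Nx'\psi_k$ decays as $e^{-2N}$, so $\mathcal W[\psi_k]$ has a limit $\mathcal W_k$. This limit is nonzero for every $k>0$. Otherwise the real and imaginary parts of $\psi_k$ would both be multiples of the decaying solution, contradicting their nonzero Bunch--Davies Wronskian.

As $\varepsilon\to0$, the field stays near the top for an arbitrarily long time. When it leaves, both $x'$ and $\psi_k$ are dominated by the growing mode, and $k/(aH)\to0$. Their ratio is then $\mathcal W_k/(\frac32\lambda\varepsilon J)$, and it is conserved afterwards. Hence
\begin{equation}
\lim_{\varepsilon\to0}\varepsilon^2P_{\mathcal R}(k)=\frac{k^3}{2\pi^2}\left|\frac{2\mathcal W_k}{3\lambda J}\right|^2>0 .
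\label{law}
\end{equation}
Any amplification can thus be reached. Since $J\neq0$, small corrections to Eq.~(\ref{eom}) shift $\rho_c$ but preserve this law, with $\varepsilon$ measured from the shifted value.

The two sides of the peak have the forms known for barrier models \cite{AG,Karam}. A mode that exits long before the wall has $\psi_k\propto x'$ at leading order. The integral for $\mathcal W_k$ then makes Eq.~(\ref{law}) rise as $k^4$ \cite{LSWL,BCP}. A mode that exits while the field is near the top is a Hankel function of order $\lambda+3/2$. Writing the growing part of the velocity as $|\phi'|=v_w(aH/k_d)^\lambda$ gives
\begin{equation}
P_{\mathcal R}=C_\lambda P_w\Big(\frac k{k_d}\Big)^{-2\lambda},\quad
C_\lambda=4^\lambda\frac{\Gamma(\lambda+\frac32)^2}{\Gamma(\frac32)^2},
\label{tail}
\end{equation}
where $P_w=H^2/(4\pi^2v_w^2)$. The limiting spectrum therefore peaks at a wavenumber $k_{\rm pk}$ that is an $\varepsilon$-independent multiple of $aH$ at the wall. The time spent near the top is
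\begin{equation}
N_t=\ln\frac{k_d}{k_{\rm pk}}=\frac1{2\lambda}\ln\frac{P_{\mathcal R}(k_{\rm pk})}{C_\lambda P_w}+O(1).
\label{Nt}
\end{equation}

\section{\label{sec:pbh}Formation of PBHs, abundance and CMB observables}

\textbf{Mass and abundance:} To allow a direct comparison, we use the prescription of Ref.~\cite{SCG}. For collapse efficiency $0.2$ and $g_*=106.75$, the mass is
\begin{equation}
M=1.6\times10^{18}\,{\rm g}\left(\frac k{5.5\times10^{13}\,{\rm Mpc}^{-1}}\right)^{-2}.
\label{mass}
\end{equation}
The Press--Schechter abundance is
\begin{align}
\sigma^2&=\frac{16}{81}\int\frac{dq}q\Big(\frac qk\Big)^4e^{-q^2/k^2}P_{\mathcal R}(q),\\
f_{\rm PBH}&=\frac{\frac12{\rm erfc}\big(\delta_c/\sqrt2\sigma\big)}{8\times10^{-16}}\Big(\frac M{10^{18}\,{\rm g}}\Big)^{-1/2}.
\end{align}
For $\rho\gg\rho_c$ the bump hardly slows the field, the spectrum stays of order $P_w$, and $f_{\rm PBH}$ is negligible. By Eq.~(\ref{law}), $\sigma$ grows without bound as $\varepsilon\to0$, and $f_{\rm PBH}$ then exceeds one for all the masses considered here. By continuity, every intermediate abundance occurs, whatever the threshold $\delta_c$. This includes $f_{\rm PBH}=1$ in the asteroid window, $10^{17}$--$10^{22}$~g.

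For example, $M=10^{20}$~g and $f_{\rm PBH}=1$ require $\delta_c/\sigma\simeq7.7$. With $\delta_c=0.439$ \cite{SCG}, this gives $\sigma^2\simeq3.3\times10^{-3}$ and a peak height of about $0.04$. Using $P_w\simeq4\times10^{-10}$, found below, the leading term of Eq.~(\ref{Nt}) lies between about 4 and 5 over the range~(\ref{bounds}). We take $N_t=4.5$.

Barrier models have local non-Gaussianity with $f_{\rm NL}=5\lambda/6$ \cite{AG,AGMC}, so here $1.2<f_{\rm NL}<1.45$. This changes the peak height needed for a given abundance, but $N_t$ depends on that height only logarithmically. It is also below the value $f_{\rm NL}\simeq2.6$ above which trapped vacuum bubbles were found to dominate PBH production \cite{EAG}.

\textbf{CMB observables:} For our threefold, define $\alpha=3m_w^2/(2\Lambda)$, which is the value of $(\Lambda-V)/\Lambda$ on the wall. Equation~(\ref{exwall}) gives
\begin{equation}
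v_w=\frac{5\alpha}{2\sqrt3},\qquad\rho=\frac{5\pi}3\,\alpha h_w .
\label{rhoex}
\end{equation}
Away from the wall, to leading order in $\alpha$, the slow-roll velocity is $v=V_\phi/V=\sqrt{p/2}\,S\,(\Lambda-V)/\Lambda$. With Eq.~(\ref{canon}),
\begin{equation}
dN=\frac I\alpha\left|d\frac{Y^2}{Y_w^2}\right|,\qquad I=\frac3{2p(3-p)S}.
\label{dN}
\end{equation}

Before the wall, Eq.~(\ref{phase1}) gives
\begin{align}
S&=\frac{2(9+6z+5z^2)}{3(1+z)(3+z)},\\
v&=\frac{32\alpha\sqrt z\,(9+6z+5z^2)}{(3-z)^2(3+z)^{5/2}\sqrt{6(1+z)}} .
\end{align}
The number of e-folds from the pivot point $y_*$ to the wall is
\begin{equation}
N_1=\frac3{32\alpha}\int_1^{y_*}\!R\,dy,\quad R=\frac{(1+z)(3+z)^3(3-z)}{9+6z+5z^2}.
\label{N1}
\end{equation}
The observables, evaluated at $y_*$, are
\begin{equation}
1-n_s=\frac{128\,\alpha}{3yR}\,\frac{d\ln v}{d\ln z},\qquad r=8v^2 .
\label{ns}
\end{equation}

After the wall, $I$ follows from Eq.~(\ref{phase2}) and varies little, as Table~\ref{tab:I} shows. The trapezoidal rule on these values gives the remaining number of e-folds,
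\begin{equation}
N_2\simeq0.33/\alpha .
\label{N2}
\end{equation}

\begin{table}[t]
\caption{\label{tab:I}The integrand of Eq.~(\ref{dN}) after the flop.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\xi$ & $0$ & $1/8$ & $1/4$ & $3/8$ & $7/16$ & $1/2$\\
\hline
$Y^2/Y_w^2$ & 1 & 0.667 & 0.397 & 0.169 & 0.067 & 0\\
$I$ & 0.286 & 0.307 & 0.337 & 0.375 & 0.384 & 0.375
\end{tabular}
\end{ruledtabular}
\end{table}

The PBH mass fixes $N_1\simeq\ln(k_{\rm pk}/0.05\,{\rm Mpc}^{-1})$ through Eq.~(\ref{mass}). The total $N_*\simeq N_1+N_t+N_2$, which is set by reheating, then fixes $\alpha$. No freedom is left in $n_s$ and $r$.

Table~\ref{tab:cmb} lists the results for simple values of $y_*$. For instance, $R=12.80$, $12.54$ and $11.92$ at $y=1$, $5/4$ and $3/2$. For $y_*=3/2$, Simpson's rule gives $\int R\,dy=6.24$, and $d\ln v/d\ln z=0.738$. With $N_1=32.6$ this yields $\alpha=0.0180$ and $1-n_s=0.0316$.

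\begin{table}[t]
\caption{\label{tab:cmb}Leading-order CMB observables from Eqs.~(\ref{N1})--(\ref{N2}), with $N_t=4.5$. The upper block varies the PBH mass; its last row is the mass of Ref.~\cite{SCG}. The lower block varies $N_*$.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$M$ (g) & $N_1$ & $y_*$ & $\alpha$ & $N_2$ & $N_*$ & $n_s$ & $10^3r$\\
\hline
$10^{17}$ & 36.0 & $7/4$ & 0.0238 & 13.9 & 54.4 & 0.967 & 1.2\\
$10^{20}$ & 32.6 & $3/2$ & 0.0180 & 18.4 & 55.5 & 0.968 & 1.0\\
$3.8\times10^{27}$ & 23.8 & $5/4$ & 0.0125 & 26.3 & 54.6 & 0.968 & 0.9\\
\hline
$10^{20}$ & 32.6 & $2$ & 0.0343 & 9.6 & 46.7 & 0.961 & 1.8\\
$10^{20}$ & 32.6 & $7/4$ & 0.0263 & 12.5 & 49.6 & 0.964 & 1.5\\
$10^{20}$ & 32.6 & $7/5$ & 0.0145 & 22.8 & 59.9 & 0.971 & 0.8
\end{tabular}
\end{ruledtabular}
\end{table}

For $N_*\simeq55$ we find $n_s\simeq0.968$ over ten decades in mass. Current CMB data give $n_s=0.9682\pm0.0032$ and $r<0.034$, and adding DESI data gives $n_s=0.9728\pm0.0029$ \cite{Balkenhol}. On the plain plateau~(\ref{plateau}), a bump with the same delay would give $n_s\simeq1-2/(N_*-N_t)\simeq0.960$.

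Our count of e-folds omits the order-one terms in $k_{\rm pk}$ and $N_t$, as well as slow-roll corrections near the end of inflation. These may add up to a few e-folds. By Table~\ref{tab:cmb}, each e-fold shifts $n_s$ by about $10^{-3}$ or less.

\textbf{Size of the bump:} Take the second row of Table~\ref{tab:cmb}. The amplitude $A_s=2.1\times10^{-9}$ gives $\Lambda=12\pi^2v^2A_s\simeq3\times10^{-11}$ and $P_w\simeq4\times10^{-10}$. Equations~(\ref{bounds}) and (\ref{rhoex}) give $11<h_w<15$. The core width, outer width and relative height of the bump are then
\begin{equation}
\theta\ell\simeq0.004,\quad\ell\simeq0.02,\quad\kappa v_w\ell\ln\frac1\theta\simeq4\times10^{-4}.
\end{equation}
These are comparable to the values $\Delta=0.01$ and $A=4.6\times10^{-4}$ chosen by hand in Ref.~\cite{SCG}.

\textbf{Range of validity:} The expansion parameter of Eq.~(\ref{bump}) is $n|f^{tt}\ln\theta|/(2\pi)=|\ln\theta|/(\pi h_w)\simeq0.05$. Corrections of this order shift the critical parameters, so the quoted $\theta$ and $h_w$ are leading-order values.

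The existence of a critical trajectory survives these corrections. Consider the exact potential~(\ref{V}) at $x=0$ and let $\theta\to0$. Then $f_{tt}\to-\infty$ and $f^{hh}\to1/f_{hh}=1/(16h)$. Up to terms of order $h_w^{-3}$, we get $p\to3$ and $V\to\Lambda$. This exceeds the energy of the incoming field, which is therefore trapped. At $\theta=\pi/2$ there is no barrier, so a critical $\theta$ lies in between.

D1-instanton corrections near the wall are of order $e^{-\theta/g_s}$ \cite{OV}, so we need $g_s$ well below $\theta$. For $g_s=0.03$, the string scale $g_s/\sqrt{4\pi Y_w}\sim10^{-4}$ is well above $H\simeq3\times10^{-6}$.

Three limitations remain. First, the spectrum is computed in linear perturbation theory, and we have not evaluated the coefficient in Eq.~(\ref{law}) at the peak. Second, Eq.~(\ref{law}) implies $\varepsilon\sim(P_w/P_{\mathcal R})^{1/2}\sim10^{-4}$, so the usual tuning of single-field models \cite{CGBP} is still present. Third, we have not built the stabilizing and uplifting sector, and in this respect fibre inflation is more complete. The value of $\Lambda$ above corresponds to a few hundred D3-brane tensions, while our involution has a D3 tadpole of only 4. We therefore expect a full embedding to need an orientifold with O7-planes. Equations~(\ref{slope})--(\ref{barrier}) and Sec.~\ref{sec:usr} would apply to any such geometry with a suitable flop wall, whereas Table~\ref{tab:cmb} is specific to Eq.~(\ref{Yex}).

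\section{\label{sec:concl}Conclusions}

We have shown that a bump able to form PBHs follows from the known tree-level K\"ahler potential of type-IIB orientifolds, once all moduli but one are frozen and the uplift is constant. The slope of the potential contains the quantum Yukawa coupling, Eq.~(\ref{slope}). Near a flop this coupling passes close to a pole and produces the universal profile~(\ref{bump}). Its position, width and height are determined by intersection numbers, the number of flopping curves, the gravitino mass and the frozen moduli.

Whenever the barrier condition~(\ref{barrier}) holds, there is a unique critical speed in the large-volume limit. Near it the power spectrum is amplified without bound in linear theory, and asteroid-mass PBHs can form all of the DM. In our explicit geometry, $\Lambda$ sets the CMB amplitude, the gravitino mass sets the PBH mass, and one combination of the frozen volume and the $B$-field sets the abundance. For about 55 e-folds, $n_s\simeq0.968$ and $r\simeq10^{-3}$ then follow. The tensor ratio is about twenty times smaller than in the fibre-inflation models of PBHs, so $B$-mode searches can distinguish the two. The main open problem is to realize such a wall in a compactification with explicit moduli stabilization.

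\section*{Data and code availability statement}
No data were generated and no code was used. The numbers in the text and tables are evaluations of the stated formulas.

\begin{thebibliography}{99}
\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~P.~Trivedi, arXiv:hep-th/0301240.
\bibitem{SCG} C.~Sarkar, A.~Choudhuri and B.~Ghosh, \emph{Primordial black holes from a type-IIB/F theory inflaton potential}, arXiv:2610.36863.
\bibitem{CH} B.~J.~Carr and S.~W.~Hawking, Mon.\ Not.\ R.\ Astron.\ Soc.\ \textbf{168}, 399 (1974).
\bibitem{MS} S.~S.~Mishra and V.~Sahni, arXiv:1911.00057.
\bibitem{ZY} X.~Zhang and Z.-H.~Yu, arXiv:2602.07951.
\bibitem{NSS} D.~V.~Nanopoulos, V.~C.~Spanos and I.~D.~Stamou, arXiv:2008.01457.
\bibitem{OPTZ} O.~\"Ozsoy, S.~Parameswaran, G.~Tasinato and I.~Zavala, arXiv:1803.07626.
\bibitem{CDP} M.~Cicoli, V.~A.~Diaz and F.~G.~Pedro, arXiv:1803.02837.
\bibitem{CPP} M.~Cicoli, F.~G.~Pedro and N.~Pedron, arXiv:2203.00021.
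\bibitem{CLMP} M.~Cicoli, D.~L.~Lorenzoni, E.~McDonough and F.~G.~Pedro, arXiv:2607.27361.
\bibitem{Witten} E.~Witten, arXiv:hep-th/9301042.
\bibitem{AGM} P.~S.~Aspinwall, B.~R.~Greene and D.~R.~Morrison, arXiv:hep-th/9309097.
\bibitem{BL} M.~Br\"andle and A.~Lukas, arXiv:hep-th/0212263.
\bibitem{JMS} L.~J\"arv, T.~Mohaupt and F.~Saueressig, arXiv:hep-th/0310174.
\bibitem{GL} T.~W.~Grimm and J.~Louis, arXiv:hep-th/0403067; arXiv:hep-th/0412277.
\bibitem{Grimm} T.~W.~Grimm, arXiv:0705.3253.
\bibitem{GV} R.~Gopakumar and C.~Vafa, arXiv:hep-th/9812127.
\bibitem{DKMMR} M.~Demirtas, M.~Kim, L.~McAllister, J.~Moritz and A.~Rios-Tascon, arXiv:2107.09064. We normalize the prepotential as in their Eqs.~(2.4) and (2.6).
\bibitem{GS} D.~Gallego and M.~Serone, arXiv:0812.0369.
\bibitem{BGS} L.~Brizi, M.~G\'omez-Reino and C.~A.~Scrucca, arXiv:0904.0370.
\bibitem{CDLS} P.~Candelas, A.~M.~Dale, C.~A.~L\"utken and R.~Schimmrigk, Nucl.\ Phys.\ B \textbf{298}, 493 (1988).
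\bibitem{BCLR} C.~Brodie, A.~Constantin, A.~Lukas and F.~Ruehle, arXiv:2112.12106.
\bibitem{AG} V.~Atal and C.~Germani, arXiv:1811.07857.
\bibitem{Karam} A.~Karam, N.~Koivunen, E.~Tomberg, V.~Vaskonen and H.~Veerm\"ae, arXiv:2205.13540.
\bibitem{LSWL} S.~M.~Leach, M.~Sasaki, D.~Wands and A.~R.~Liddle, arXiv:astro-ph/0101406.
\bibitem{BCP} C.~T.~Byrnes, P.~S.~Cole and S.~P.~Patil, arXiv:1811.11158.
\bibitem{AGMC} V.~Atal, J.~Garriga and A.~Marcos-Caballero, arXiv:1905.13202.
\bibitem{EAG} A.~Escriv\`a, V.~Atal and J.~Garriga, arXiv:2306.09990.
\bibitem{Balkenhol} L.~Balkenhol \emph{et al.}, arXiv:2512.10613.
\bibitem{OV} H.~Ooguri and C.~Vafa, arXiv:hep-th/9608079.
\bibitem{CGBP} P.~S.~Cole, A.~D.~Gow, C.~T.~Byrnes and S.~P.~Patil, arXiv:2304.01997.
\end{thebibliography}

\end{document}
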